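# Tau functions and additional symmetries of the noncommutative Kadomtsev–Petviashvili and Gelfand–Dickey hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The additional flows of the noncommutative Kadomtsev–Petviashvili (KP) hierarchy are known to form a centerless $W_{1+\infty}$ algebra. In this paper, we lift this action to tau functions, where the central extension acts. For commuting times and values in any associative algebra, we prove that a solution has a tau function in Sato's form if and only if its coordinates on the Sato Grassmannian form a Manin matrix. The tau function is then a noncommutative determinant and satisfies the Adler–Shiota–van Moerbeke formula. Up to its mirror image, the Manin condition is the only noncommutative quadratic reduction preserved by all additional flows. For the Moyal product, we give an invertible differential substitution which removes the noncommutativity of the times and intertwines the additional flows. Hence every scalar Moyal solution also carries a tau function with the same formula. Finally, the string equations of the noncommutative Gelfand–Dickey hierarchies are turned into $W$-constraints.

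Mathematics Subject Classifications (2010): 37K10, 37K30, 15A15, 35Q53.

Keywords: noncommutative KP hierarchy, noncommutative Gelfand–Dickey hierarchy, additional symmetry, tau function, Manin matrix, Moyal product, string equation.

## 1. Introduction

The symmetries of the KP hierarchy [1] have two descriptions. On the wave operator, the additional flows of Orlov and Shulman [2] form a centerless $W_{1+\infty}$ algebra. On the tau function, the vertex operator generates its central extension. The Adler–Shiota–van Moerbeke (ASvM) formula [3, 4] identifies the two actions, and this is how string equations become linear constraints.

The hierarchy can be made noncommutative by letting the fields take values in an associative algebra [5], or by multiplying functions of the times with the Moyal product [6]. For the Moyal hierarchy, Li [7] constructed the additional flows, showed that they form a centerless $W_{1+\infty}$ algebra, and derived string equations for the Gelfand–Dickey reductions. This extends the first description.

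The second description has been missing, because the usual construction of the tau function fails. The failure was noted by Paniak [8] for multi-solitons and by Sakakibara [9], who refers to Dimakis and Müller-Hoissen [10]. For matrix algebras one can use the multi-component theory and its ASvM formula [12], but that theory needs extra times and a family of scalar tau functions.

In this paper, we supply the second description for formal power series solutions. There are three main results.

1. For commuting times and an arbitrary associative algebra, Sato's formula $w=\tau(t-[z^{-1}])\tau(t)^{-1}$ can be solved exactly when the initial data form a Manin matrix. We give $\tau$ as a row determinant (Theorem 3.3).
2. This class is invariant under all additional flows, and the ASvM formula holds on it (Theorem 4.1). It is one of only two invariant quadratic reductions other than the commutative one (Proposition 4.2).
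3. The Moyal hierarchy, together with its additional flows, is equivalent to the hierarchy with commuting times (Theorem 5.1). So every scalar solution of the hierarchy of [7] has a tau function obeying the ASvM formula.

Manin matrices and their description by anticommuting variables come from [13]. Their determinants, inverses and Schur complements are studied in [14], and commuting ratios of noncommutative minors appear in [15]. We have not found their role in the KP hierarchy in the literature. Concerning the third result, a bijection between Moyal and commutative solutions is due to Sakakibara [9], and flows in the deformation parameter were found in [10, 11]. What we add is an explicit substitution and the correspondence of the additional flows, which requires a correction of the Orlov–Shulman operator.

The paper is arranged as follows. Section 2 recalls the hierarchy and its Grassmannian form. Section 3 constructs the tau function, and Section 4 determines the action of the additional symmetries on it. Section 5 treats the Moyal product. Section 6 deals with the Gelfand–Dickey hierarchies and string equations.

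## 2. Noncommutative KP hierarchy

Let $R$ be a unital associative algebra over $\mathbb C$. Put $t=(t_1,t_2,\dots)$, $\partial_n=\partial/\partial t_n$, $\partial=\partial_1$ and $\xi(t,z)=\sum_n t_nz^n$. We use either $R[[t]]$ with the ordinary product, or $R[[t]][[\hbar]]$ with the Moyal product
$$f\star g=\exp\Big(\frac\hbar2\sum_{u,v}\theta_{uv}\,\partial_{t_u}\partial_{t'_v}\Big)f(t)g(t')\Big|_{t'=t}.$$
Here $\theta$ is a constant skew-symmetric matrix with finitely many nonzero entries, and $\hbar$ is a formal parameter. In both cases the $\partial_n$ are commuting derivations.

For a wave operator $\phi=1+\sum_{i\ge1}w_i\partial^{-i}$, let
$$L=\phi\partial\phi^{-1},\qquad M=\phi\Gamma\phi^{-1},\qquad \Gamma=\sum_n nt_n\partial^{n-1}.$$
The hierarchy and its additional flows are
$$\partial_n\phi=-(L^n)_-\phi,\qquad \partial^*_{m,l}\phi=-(M^mL^l)_-\phi\quad(m\ge0,\ l\in\mathbb Z).\tag{2.1}$$

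We recall the Grassmannian form of (2.1), which is standard [16]. The symbol of $\sum c_a\partial^a$ is $\sum c_az^a$, and the symbol of $\phi$ is denoted by $w(z)$. Symbols lie in
$$H=R[[t_1]]((z^{-1}))[[t_2,t_3,\dots]],$$
with $\hbar$ adjoined to the last bracket in the Moyal case. Let $H_-$ be the part with negative powers of $z$, and put $\nabla_n=\partial_n+z^n$.

**Proposition 2.1.** *Solutions of the hierarchy correspond bijectively to closed left submodules $U\subset H$ which are stable under all $\nabla_n$ and satisfy $H=U\oplus H_-$.*

*Proof.* Given $\phi$, let $U$ consist of the symbols of $Q\phi$ with $Q$ a differential operator. It is generated by the $\nabla_1^kw$. The projection $\Pi$ onto $H_-$ along $U$ corresponds to $S\mapsto(S\phi^{-1})_-\phi$. Since $\nabla_nw$ is the symbol of $\partial_n\phi+\phi\partial^n$, the $n$-th equation says that $\nabla_nw\in U$. By the Leibniz rule this is equivalent to $\nabla_nU\subset U$. Conversely, a module $U$ as in the statement contains a unique element $w=1+O(z^{-1})$, and the $\nabla_1^kw$ generate it. ∎

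The module $U$ has a unique basis of the form
$$e_i(z)=z^i+\sum_{j\ge0}A_{ij}z^{-j-1},\qquad i\ge0,$$
with $e_0=w$. We call $A=(A_{ij})$ the *affine coordinates* of the solution.

Let $P$ be a polynomial in $\Gamma$ and $\partial^{\pm1}$. Right multiplication by $P$ induces an operator $\rho$ on $H$, which commutes with left multiplications and with all $\nabla_n$. The additional flow $-(\phi P\phi^{-1})_-\phi$ is the deformation $U\mapsto(1-\epsilon\rho)U$, where $\epsilon^2=0$. On the basis it reads
$$\delta_\rho e_i=-\Pi(\rho e_i)=-\rho e_i+\sum_{k\ge0}\iota_k(e_i)\,e_k,\tag{2.2}$$
where $\iota_k(h)$ is the coefficient of $z^k$ in $\rho h$. For $\rho=z^n$ we get
$$\partial_nA_{ij}=A_{i+n,j}-A_{i,j+n}+\sum_{k+l=n-1}A_{ik}A_{lj}.\tag{2.3}$$

**From here to the end of Section 4 the product is the ordinary one.** Then $P=\Gamma^m\partial^l$ gives $\rho=z^l(\partial_z+\xi_z)^m$, which is a $\mathbb C[[t]]$-linear combination of the operators $z^a\partial_z^b$.

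Let $\mathcal F=\mathbb C\langle A_{ij}\rangle$ be the free algebra. By (2.3) with $n=1$, it is the algebra of noncommutative differential polynomials in the $w_i$. For $\rho=z^a\partial_z^b$, or for an elementary matrix $\rho$ in the basis $\{z^a\}$, formula (2.2) defines a derivation $\delta_\rho$ of $\mathcal F$. It is characterized by the property that $\delta_\rho+\rho$ preserves the span of the $e_i$. Hence $[\delta_\rho,\delta_\sigma]=\delta_{[\rho,\sigma]}$. In particular the flows (2.3) commute, and every matrix $A(0)$ over $R$ is the initial value of exactly one solution.

## 3. Tau function of noncommutative KP hierarchy

Put $T_z=\exp(-\sum_n z^{-n}\partial_n/n)$, so that $T_zf=f(t-[z^{-1}])$. A *tau function* of a solution is an invertible $\tau\in R[[t]]$ such that
$$w(z)=T_z(\tau)\,\tau^{-1}.\tag{3.1}$$
Since $T_zf=f$ only for constant $f$, it is unique up to a constant right factor.

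We say that $A$ is a *Manin matrix* if
$$[A_{ij},A_{kl}]+[A_{kj},A_{il}]=0\qquad\text{for all }i,j,k,l.\tag{3.2}$$
This is the transpose of the convention in [14]. Entries in one row commute, while entries in one column need not.

Consider the exterior algebra on the vectors $z^a$, with coefficients that commute with these vectors, and put $\Omega_{ik}=e_i\wedge e_k+e_k\wedge e_i$. Then
$$\Omega_{ik}=\sum_{j<l}\big([A_{ij},A_{kl}]+[A_{kj},A_{il}]\big)\,z^{-j-1}\wedge z^{-l-1}.$$
So (3.2) says that the $e_i$ anticommute. We extend $\rho$ to an even derivation and each $\iota_k$ to an odd derivation of the exterior algebra.

**Lemma 3.1.** *We have*
$$\delta_\rho\Omega_{ij}=-\rho\,\Omega_{ij}+\sum_{k\ge0}\big(\iota_k(e_i)\Omega_{kj}+\iota_k(e_j)\Omega_{ki}-\iota_k(\Omega_{ij})\wedge e_k\big).\tag{3.3}$$
*Hence the ideal $J_r\subset\mathcal F$ generated by (3.2) is stable under every $\delta_\rho$.*

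*Proof.* Fix $k$, write $a_i=\iota_k(e_i)$, and omit the wedge signs. The $k$-th term of (2.2) contributes
$$a_ie_ke_j+e_ia_je_k+a_je_ke_i+e_ja_ie_k .$$
Substituting $e_ke_j=\Omega_{kj}-e_je_k$ and $e_ke_i=\Omega_{ki}-e_ie_k$, we get
$$a_i\Omega_{kj}+a_j\Omega_{ki}-(a_ie_j-e_ia_j+a_je_i-e_ja_i)\,e_k .$$
The bracket is $\iota_k(\Omega_{ij})$. ∎

Next we introduce the series
$$A(\lambda,\mu)=\sum_{i,j}A_{ij}\lambda^{-i-1}\mu^{-j-1},\qquad w^*(\lambda)=1-\sum_iA_{i0}\lambda^{-i-1}.$$
The following Fay-type identities need no commutativity; compare [10].

**Lemma 3.2.** *Every solution satisfies*
$$(z-\mu)\,T_zA(\lambda,\mu)=(z-\lambda)A(\lambda,\mu)+T_z(w^*(\lambda))\,w(\mu)-1,\tag{3.4}$$
$$T_z(w^*(\lambda))\,w(z)=1+(\lambda-z)A(\lambda,z),\tag{3.5}$$
$$(T_zA)(z,z)=-w(z)^{-1}\partial_zw(z),\tag{3.6}$$
$$T_z(w(\mu))\,w(\mu)^{-1}=T_\mu(w(z))\,w(z)^{-1}.\tag{3.7}$$

*Proof.* Use $\mu$ as the variable in $H$. The operator $\exp(-\sum_nz^{-n}\nabla_n/n)=(1-\mu/z)T_z$ preserves $U[[z^{-1}]]$. Comparing nonnegative powers of $\mu$, we find
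$$(z-\mu)\,T_ze_i(\mu)=z\,e_i(\mu)-e_{i+1}(\mu)-T_z(A_{i0})\,w(\mu).\tag{3.8}$$
Take the negative part in $\mu$, multiply by $\lambda^{-i-1}$ and sum over $i$. This gives (3.4), and $\mu=z$ gives (3.5).

By (3.5), $T_z(w^*(\lambda))$ equals $w(z)^{-1}$ at $\lambda=z$. So (3.4) at $\lambda=z$ reads
$$(z-\mu)(T_zA)(z,\mu)=w(z)^{-1}\big(w(\mu)-w(z)\big),$$
which implies (3.6).

Finally, (3.8) with $i=0$ and $\mu=z$ gives $e_1(z)w(z)^{-1}=z-T_zw_1$. Inserting this back into (3.8) yields
$$(z-\mu)\,T_z(w(\mu))\,w(\mu)^{-1}=(z-T_zw_1)-(\mu-T_\mu w_1).$$
The right side is antisymmetric in $z$ and $\mu$, which proves (3.7). ∎

We give $t_n$ the weight $n$. The row determinant is $\operatorname{rdet}C=\sum_\sigma\operatorname{sgn}(\sigma)\,C_{0,\sigma(0)}C_{1,\sigma(1)}\cdots$.

**Theorem 3.3.** *For a solution with values in any associative algebra $R$, the following are equivalent.*

*(a) It has a tau function.*

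*(b) $[w_i(t),w_j(t)]=0$ for all $i,j$.*

*(c) $A(t)$ is a Manin matrix.*

*(d) $A(0)$ is a Manin matrix.*

*In this case the tau function with $\tau(0)=1$ satisfies, for every $n$,*
$$\tau(t)\equiv\operatorname{rdet}\Big([z^k]\,e^{-\xi(t,z)}e_i(0,z)\Big)_{0\le i,k<n}\tag{3.9}$$
*modulo monomials in $t$ of weight greater than $n$. Here $[z^k]$ denotes the coefficient of $z^k$.*

*Proof.* **(c)⇔(d).** By Lemma 3.1, all Taylor coefficients of the left side of (3.2) are values of elements of $J_r$ at $A(0)$.

**(a)⇒(b).** By (3.1), the series $T_z(w(\mu))\,w(z)=T_zT_\mu(\tau)\,\tau^{-1}$ is symmetric in $z$ and $\mu$. Let $G$ be the invertible series in (3.7). The symmetry says $G\,w(\mu)w(z)=G\,w(z)w(\mu)$.

**(b)⇒(c).** Condition (b) means $\Omega_{00}=0$. Suppose that $\Omega_{ij}=0$ whenever $i+j<s$, where $s\ge1$. For $\rho=z^n$, the coefficient $\iota_k(e_i)$ equals $1$ if $k=i+n$, and vanishes for all other $k\ge n$. Applying (3.3) to $\Omega_{0,s-n}=0$, we therefore obtain
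$$\Omega_{n,s-n}+\Omega_{0,s}=0,\qquad1\le n\le s.$$
The case $n=s$ gives $\Omega_{0,s}=0$. Hence all $\Omega_{ij}$ with $i+j=s$ vanish.

**(c)⇒(a).** Put $h_n=\sum_{i+j=n-1}A_{ij}$ and consider the system
$$\partial_n\tau=-h_n\tau.\tag{3.10}$$
By (2.3), the linear part of $\partial_nh_m$ is
$$\sum_{a+b=m+n-1}(\mathbf 1_{a\ge n}+\mathbf 1_{a\ge m}-1)A_{ab},$$
which is symmetric in $m$ and $n$. Consequently
$$\partial_nh_m-\partial_mh_n+[h_n,h_m]=\sum_{i+j=m-1}\ \sum_{k+l=n-1}\big([A_{ik},A_{lj}]+[A_{lk},A_{ij}]\big).$$
This vanishes by (3.2), so (3.10) has a unique solution with $\tau(0)=1$.

Let $g=T_z(\tau)\tau^{-1}$. We have $\partial_zT_z=\sum_nz^{-n-1}T_z\partial_n$ and $\sum_nh_nz^{-n-1}=A(z,z)$. So (3.6) gives
$$\partial_zg=w^{-1}(\partial_zw)\,g .$$
By (3.2) with $i=k=0$, the coefficients of $w$ commute, so $w$ solves the same equation. Both series are $1+O(z^{-1})$, and hence $g=w$.

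**Proof of (3.9).** Give $A_{ij}$ the weight $i+j+1$. On either side of (3.9), the coefficient of a monomial of weight $s$ is a polynomial of weight $s$ in the $A_{ij}(0)$. We may therefore replace $A_{ij}(0)$ by zero unless $i,j<n$. The new matrix is still Manin, and (2.3) preserves this shape.

Now work in the exterior algebra of $z^{-n}\mathbb C[z]/z^n\mathbb C[z]$, and put $\omega=e_0\wedge\dots\wedge e_{n-1}$. Take $\rho=z^p$. In each term produced by (2.2), move $e_k$ to the right, using that the $e_i$ anticommute. This gives
$$\partial_p\omega=-\rho\,\omega+(-1)^{n-1}\sum_{k<n}\iota_k(\omega)\wedge e_k .$$
Applying $\iota_k$ to the relation $\omega\wedge e_k=0$, we find
$$(-1)^{n-1}\iota_k(\omega)\wedge e_k=\omega\,\iota_k(e_k).$$
Also $\sum_k\iota_k(e_k)=h_p$. Thus $\partial_p\omega=-\rho\,\omega+\omega h_p$, and (3.10) gives the linear equation $\partial_p(\omega\tau)=-\rho(\omega\tau)$. It follows that
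$$\omega\tau=\big(e^{-\xi}e_0(0,z)\big)\wedge\dots\wedge\big(e^{-\xi}e_{n-1}(0,z)\big).$$
The coefficient of $z^0\wedge\dots\wedge z^{n-1}$ in $\omega$ is $1$. Comparing these coefficients proves (3.9). ∎

When a tau function exists, (3.5) at $\lambda=z$ determines $w^*$, and (3.5) then gives
$$w^*(\lambda)=T_\lambda^{-1}(\tau)\,\tau^{-1},\qquad T_\mu T_\lambda^{-1}(\tau)\,\tau^{-1}=1+(\lambda-\mu)A(\lambda,\mu).\tag{3.11}$$
Tau functions can also be characterized without reference to $\phi$.

**Proposition 3.4.** *An invertible $\tau\in R[[t]]$ is the tau function of a solution if and only if*
$$\operatorname{res}_z\ \tau(t-[z^{-1}])\,\tau(t)^{-1}\,\tau(t'+[z^{-1}])\,e^{\xi(t-t',z)}=0 .$$

*Proof.* Put $w=T_z(\tau)\tau^{-1}$ and $v=T_z^{-1}(\tau)\tau^{-1}$. Expanded in $t-t'$, the identity says that $\operatorname{res}_z(\nabla^\alpha w)\,v=0$ for all monomials $\nabla^\alpha$ in the $\nabla_n$. For a solution this holds, because $v=w^*$ and $\operatorname{res}_ze_iw^*=0$ for every $i$.

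Conversely, differentiating in $t_1$ shows that every $\nabla^\alpha w$ is orthogonal to all the series $(\partial-z)^kv=(-z)^k+\cdots$. The same is then true of $\Pi(\nabla_nw)\in H_-$, which must therefore vanish. ∎

The following two examples show that the class in Theorem 3.3 is far from commutative.

**Example 3.5.** A matrix with a single nonzero column satisfies (3.2), whatever its entries are. So the $A_{i0}$ generate a free subalgebra of $\mathcal F/J_r$. If only the column $j=0$ is nonzero, then $\phi=1+w_1\partial^{-1}$. The corresponding tau functions are the invertible $R$-valued solutions of $\partial_n\tau=\partial^n\tau$.

**Example 3.6.** Let $E_{ij}$, $0\le i,j<n$, be the standard generators of the enveloping algebra of $\mathfrak{gl}_n$. Put $A_{ij}(0)=\delta_{ij}\partial_u+u^{-1}E_{ij}$, with all other entries zero. This Gaudin-type matrix [14] satisfies (3.2). Formula (3.9) gives a polynomial tau function whose coefficients are combinations of Capelli-type minors.

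## 4. Additional symmetry on the tau function

The vertex operator and the generators $W_n^{(m)}$ are the classical ones [4]:
$$X(\lambda,\mu)=e^{\xi(t,\mu)-\xi(t,\lambda)}\,T_\mu T_\lambda^{-1}=\sum_{m\ge0}\frac{(\mu-\lambda)^m}{m!}\sum_{n\in\mathbb Z}\lambda^{-n-m}W_n^{(m)}.$$
The $W_n^{(m)}$ are differential operators with scalar coefficients, so they act on $R[[t]]$. They span the algebra $W_{1+\infty}$ with central charge one.

**Theorem 4.1.** *The conditions of Theorem 3.3 are preserved by all additional flows. For $m\ge0$ and $n\in\mathbb Z$, the flow $\partial^*_{m,m+n}$ is induced through (3.1) by*
$$\partial^*_{m,m+n}\tau=\frac1{m+1}W_n^{(m+1)}\tau .\tag{4.1}$$

*Proof.* The first statement follows from Lemma 3.1. For the second, put $E=e^{\xi(t,\mu)-\xi(t,\lambda)}$. All series are expanded in powers of $\mu-\lambda$ and $z^{-1}$.

By (3.11), $X(\lambda,\mu)\tau=\chi\tau$ with
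$$\chi=E\big(1+(\lambda-\mu)A(\lambda,\mu)\big).$$
The induced variation of $w(z)$ is $\delta w=T_z(\chi)\,w(z)-w(z)\chi$. Since $T_zE=\frac{z-\mu}{z-\lambda}E$, identity (3.4) gives
$$T_z\chi=\chi+\frac{\lambda-\mu}{z-\lambda}\,E\;T_z(w^*(\lambda))\,w(\mu).$$
Using $w(\mu)w(z)=w(z)w(\mu)$ and (3.5), we get
$$\delta w=(\lambda-\mu)E\Big\{[A(\lambda,\mu),w(z)]+\Big(\frac1{z-\lambda}-A(\lambda,z)\Big)w(\mu)\Big\}.$$
Relation (3.2) with $k=0$ says that $[A(\lambda,\mu),w(z)]=[A(\lambda,z),w(\mu)]$. This moves $w(\mu)$ to the left:
$$\delta w=(\lambda-\mu)\,E\,w(\mu)\Big(\frac1{z-\lambda}-A(\lambda,z)\Big).\tag{4.2}$$

On the other hand, (2.2) gives $\partial^*_{m,l}w=-\Pi(z^lg_m)$ with $g_m=e^{-\xi}\partial_z^m(we^{\xi})$. The projection $\Pi$ is left linear, and
$$\sum_{l\in\mathbb Z}\lambda^{-l-1}z^lg_m(z)=g_m(\lambda)\sum_{l\in\mathbb Z}\lambda^{-l-1}z^l,\qquad\sum_{l\in\mathbb Z}\lambda^{-l-1}\Pi(z^l)=\frac1{z-\lambda}-A(\lambda,z).$$
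By Taylor's formula, $\sum_m(\mu-\lambda)^mg_m(\lambda)/m!=E\,w(\mu)$. So (4.2) can be written as
$$\delta w=(\mu-\lambda)\sum_{m\ge0}\frac{(\mu-\lambda)^m}{m!}\sum_{l\in\mathbb Z}\lambda^{-l-1}\,\partial^*_{m,l}w .$$
Comparing the coefficients of $(\mu-\lambda)^{m+1}\lambda^{-n-m-1}$ gives (4.1). ∎

The symmetry algebra itself singles out the Manin condition. Call a proper two-sided ideal of $\mathcal F$ an *invariant reduction* if it is stable under $\delta_\rho$ for all $\rho=z^a\partial_z^b$. These derivations are the additional flows at $t=0$. Let $J_c$ be the ideal which says that the transpose of $A$ satisfies (3.2).

**Proposition 4.2.** *An invariant reduction that contains a nonzero polynomial of degree at most two in the $A_{ij}$ contains $J_r$ or $J_c$. There are exactly three nonzero invariant reductions generated in degree at most two: $J_r$, $J_c$ and the commutator ideal $J_r+J_c$.*

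*Proof.* The operators $z^{d+b}\partial_z^b$ span all maps $z^a\mapsto p(a)z^{a+d}$ with $p$ a polynomial. For fixed $d$ and $F\in\mathcal F$, the element $\delta_\rho F$ involves only finitely many values of $p$. By interpolation, an ideal is invariant if and only if it is stable under $\delta_\rho$ for all elementary matrices $\rho$.

Up to sign, these derivations are of three kinds:

- the translations $\partial/\partial A_{ij}$;
- the action of $\mathfrak{gl}_\infty\oplus\mathfrak{gl}_\infty$ on the two indices;
- the maps $A_{ij}\mapsto A_{ik}A_{lj}$, for fixed $k,l$.

The anti-automorphism $A_{ij}\mapsto A_{ji}$ permutes them and exchanges $J_r$ with $J_c$. So by Lemma 3.1 all three listed ideals are invariant.

Let $J$ be an invariant reduction, and let $F\in J$ have degree at most two. Its second derivatives under translations are constants in $J$, hence zero. So its quadratic part is a sum of commutators. Its first derivatives are then constants too, so its linear part vanishes. Its constant term vanishes as well. Indeed, the abelianization of $F$ equals that constant, and the operator $\sum A_{ij}\,\partial/\partial A_{ij}$ (a finite sum of index actions on $F$) sends $F$ to twice its quadratic part, which thus lies in $J$. Hence $F$ lies in
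$$\Lambda^2(\mathbb C^\infty\otimes\mathbb C^\infty)=(S^2\otimes\Lambda^2)\oplus(\Lambda^2\otimes S^2).$$
The two summands are irreducible and non-isomorphic under $\mathfrak{gl}_\infty\oplus\mathfrak{gl}_\infty$, and they generate $J_r$ and $J_c$. The part of $J$ of degree at most two is a submodule, which proves both claims. ∎

**Remark 4.3.** If $A$ solves (2.3), then $-A_{ji}(-t)$ solves it over the opposite algebra, and $w$ and $w^*$ are exchanged. By Theorem 3.3 and (3.11), $J_c$ is therefore the condition for the mirror formula $w=\tau^{-1}T_z(\tau)$. Both formulas can be solved exactly when all the $A_{ij}$ commute.

## 5. Noncommutative KP hierarchy with the Moyal product

Lemma 3.2 and the implication (a)⇒(b) use only that the $\partial_n$ are commuting derivations. So a formula $w=T_z(\tau)\star\tau^{-1}$ forces $[w(\mu),w(z)]_\star=0$.

This fails already for two solitons. There $w=1+\sum_am_a/(z-q_a)+O(m^2)$ with exponential functions $m_1,m_2$. The quadratic term of the commutator is
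$$[m_1,m_2]_\star\Big(\frac1{(\mu-q_1)(z-q_2)}-\frac1{(\mu-q_2)(z-q_1)}\Big),$$
which is nonzero in general. This accounts for the obstruction met in [8]. It can be removed by a change of the dependent variables. Define
$$\Phi=\exp\Big(\frac\hbar2\sum_{u,v}\theta_{uv}z^v\partial_u\Big),\qquad\vartheta(z)=\frac\hbar2\sum_{u,v}u\,\theta_{uv}z^{u+v-1}.$$

**Theorem 5.1.** *Let $w$ be a solution for the ordinary product on $R[[t]][[\hbar]]$, with projection $\Pi$. Then*
$$w^\star=\sum_{k\ge0}\big(-\Pi(\Phi-1)\big)^kw\tag{5.1}$$
*is a solution for the Moyal product, and every Moyal solution is obtained exactly once. At each order in $\hbar$, the map (5.1) and its inverse are given by differential polynomials. The map takes the additional flow of $\Gamma^m\partial^l$ to the Moyal additional flow of $(\Gamma-\vartheta(\partial))^m\partial^l$.*

*Proof.* The operator $\Phi$ commutes with $z$ and with all $\nabla_n$. For a function $f$ and $h\in H$, the Leibniz rule gives
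$$\Phi(f\star h)=\mathrm{mult}\circ\exp\Big(\frac\hbar2\sum\theta_{uv}\,\partial_u\otimes\nabla_v\Big)(f\otimes\Phi h),$$
where $\mathrm{mult}$ is the ordinary product. Inverting the exponential, we can likewise write $\Phi^{-1}(f\,\Phi h)$ as a series in the terms $\partial^\alpha f\star\nabla^\beta h$.

Hence a closed subspace $U$ which is stable under all $\nabla_n$ is a left module for the ordinary product if and only if $U^\star=\Phi^{-1}U$ is a left module for the Moyal product. Since $\Phi=1+O(\hbar)$, one of them is complementary to $H_-$ if and only if the other is. Proposition 2.1 now gives a bijection of solutions.

The series $w^\star$ is determined by $w^\star-w\in H_-$ and $\Pi\Phi w^\star=0$. These conditions say that $w^\star=w-\Pi(\Phi-1)w^\star$, which is (5.1). The matrix entries of $\Pi$ are differential polynomials in the $w_i$, and so is each order of (5.1). The substitution is the identity modulo $\hbar$, so it can be inverted order by order.

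The deformation $U\mapsto(1-\epsilon\rho)U$ becomes $U^\star\mapsto(1-\epsilon\,\Phi^{-1}\rho\Phi)U^\star$. We have
$$\Phi^{-1}\partial_z\Phi=\partial_z+\frac\hbar2\sum v\,\theta_{uv}z^{v-1}\partial_u,\qquad\Phi^{-1}\xi_z\Phi=\xi_z-\vartheta(z).$$
Also $h\star t_v=ht_v+\frac\hbar2\sum_u\theta_{uv}\partial_uh$. Therefore
$$\Phi^{-1}(\partial_z+\xi_z)\Phi\,h=\partial_zh+h\star\xi_z-\vartheta(z)h .$$
The right side is the action on symbols of right Moyal multiplication by $\Gamma-\vartheta(\partial)$. This proves the last statement. ∎

**Corollary 5.2.** *Let $R=\mathbb C$. To every solution of the Moyal KP hierarchy there corresponds a tau function $\tau\in\mathbb C[[t]][[\hbar]]$, unique up to a constant factor, through (3.1) and (5.1). At each order in $\hbar$, the $\partial_n\log\tau$ are differential polynomials in the Moyal fields. The Moyal additional flow generated by $(M-\vartheta(L))^mL^{m+n}$ acts on $\tau$ by (4.1).*

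*Proof.* The algebra $\mathbb C[[\hbar]]$ is commutative, so Theorems 3.3 and 4.1 apply to $w$. The statement on $\log\tau$ follows from (3.10). ∎

The operators $(M-\vartheta(L))^mL^l$ have the same span over $\mathbb C[\hbar]$ as the $M^mL^l$, so all the flows with $m\ge0$ of [7] are covered. For a general algebra $R$, a Moyal solution has a tau function in this sense exactly when the corresponding $A(0)$ is a Manin matrix.

**Remark 5.3.** The correction $\vartheta$ is nonzero in general. For example, if $\theta_{12}=-\theta_{21}=1$ and all other entries vanish, then $\vartheta=-\hbar z^2/2$. It is $M-\vartheta(L)$, and not $M$ as stated in [7], which acts on the Moyal wave function as $\partial_z$.

## 6. String equations of the noncommutative Gelfand–Dickey hierarchies

The $N$-th Gelfand–Dickey hierarchy is the reduction in which $\mathcal L=L^N$ is a differential operator. This means $z^NU\subset U$, so the substitution (5.1) identifies the Moyal reduction with the ordinary one.

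The flows $\partial^*_{0,l}$ and $\partial^*_{1,1+Nk}$, $k\ge-1$, preserve the reduction. The remaining flows in general do not [17, 18], but they still act on the tau function and can give constraints. For a finite sum $P=\sum c_{m,l}\Gamma^m\partial^l$ with scalar coefficients, put
$$\widehat P=\sum\frac{c_{m,l}}{m+1}\,W^{(m+1)}_{l-m}.$$

**Proposition 6.1.** *Let $\phi$ be a solution for the ordinary product with tau function $\tau$. Then $\phi P\phi^{-1}$ is a differential operator if and only if $\widehat P\tau=\tau c$ for some $c\in R$.*

*Proof.* The operator is differential exactly when the flow of $P$ fixes $w$. Put $g=\tau^{-1}\widehat P\tau$. By Theorem 4.1, the variation of $w$ is $T_z(\tau)\,(T_zg-g)\,\tau^{-1}$. It vanishes exactly when $g$ is constant. ∎

In particular, the Gelfand–Dickey reduction is $\partial_N\tau=\tau c$. For instance, let $\zeta=e^{2\pi i/N}$ and $p\in\mathbb C$. By Example 3.5,
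$$\tau=\sum_{a=0}^{N-1}c_a\,e^{\xi(t,\zeta^ap)}$$
is a Gelfand–Dickey tau function for any $c_a\in R$ with invertible sum.

Now let $\varphi$ be a Laurent polynomial, which allows for shifts of the times, and put
$$K_\varphi=\frac1N\big(\Gamma+\varphi(\partial)\big)\partial^{1-N}.$$
Suppose that a Gelfand–Dickey wave operator is fixed by the flow of $K_\varphi$. Then $Q=\phi K_\varphi\phi^{-1}$ is a differential operator, and the string equation $[\mathcal L,Q]=1$ holds.

**Proposition 6.2.** *If such a solution has a tau function, then for all $m,k\ge0$ there are constants $c_{m,k}\in R$ with*
$$\widehat{K_\varphi^m\partial^{Nk}}\;\tau=\tau\,c_{m,k}.\tag{6.1}$$
*For every scalar Moyal solution of this kind, the tau function of Corollary 5.2 satisfies (6.1) with $\varphi$ replaced by $\varphi+\vartheta$ and with $c_{m,k}\in\mathbb C[[\hbar]]$.*

*Proof.* All the products $Q^m\mathcal L^k$ are differential operators, so Proposition 6.1 applies. By Theorem 5.1, the Moyal flow of $K_\varphi$ corresponds to the ordinary flow of $K_{\varphi+\vartheta}$. ∎
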